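\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ER}{\mathsf{ER}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}(2,\R)}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tN}{\tilde{N}}

\begin{document}

\title[Homeomorphism in dimension three]{Homeomorphism of compact 3-manifolds
and 3-pseudomanifolds is elementary recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg showed that homeomorphism of closed, oriented, triangulated
3-manifolds can be decided in time bounded by a tower of exponentials of fixed
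height. We prove such a bound for all compact 3-manifolds, including the
non-orientable ones, and then for all finite 3-dimensional simplicial complexes
in which no triangle lies in more than two tetrahedra. A labelled version
covers compact 3-orbifolds and graphs in arbitrary compact 3-manifolds.

The main step is an elementary recursive algorithm for equivariant
homeomorphism of finite group actions on closed, aspherical 3-manifolds, outside
of two chiral geometries. The general case follows from it by normal surface
theory and a reflection trick.
\end{abstract}

\maketitle

\section{Introduction}

A problem is \emph{elementary recursive}, or in $\ER$, if some algorithm solves
it in time bounded by a tower of exponentials of fixed height. Kuperberg
\cite[Thm.~1.2]{K} placed the oriented homeomorphism problem for closed,
oriented 3-manifolds in $\ER$. Our two main results remove the hypotheses that
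the input is closed, that it is orientable, and that it is a manifold.

\begin{theorem}\label{th:main}
The homeomorphism problem for compact, triangulated 3-manifolds, orientable or
not and with or without boundary, is elementary recursive.
\end{theorem}

\begin{theorem}\label{th:complex}
The homeomorphism problem is elementary recursive for finite simplicial
complexes of dimension at most $3$ in which every triangle lies in at most two
tetrahedra.
\end{theorem}

Theorem~\ref{th:main} settles both extensions that are left open in the
introduction of \cite{K}. Theorem~\ref{th:complex} contains it, and allows
arbitrary singularities along vertices and edges. We will prove a labelled and
relative version, Theorem~\ref{th:relative}, which applies to compact
3-orbifolds and to graphs in compact 3-manifolds. It also applies to any finite
3-complex once the map is prescribed on the triangles that lie in three or more
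tetrahedra.

Both theorems come from a result on group actions. We call a 3-manifold
\emph{admissible} if it is closed, connected, orientable and aspherical, and
does not have Nil or $\SLt$ geometry. The last condition is automatic if the
manifold has an orientation-reversing homeomorphism.

\begin{theorem}\label{th:actions}
Given effective simplicial actions of a finite group $G$ on two admissible
3-manifolds, it is elementary recursive to determine whether there is a
$G$-equivariant homeomorphism between them. The group is part of the input.
\end{theorem}

The algorithm for Theorem~\ref{th:actions} is a single finite search. It looks
for a third $G$-manifold which is homeomorphic to both inputs, ignoring the
actions, and which receives an equivariant map of degree $\pm 1$ from each of
them. Section~\ref{s:geom} shows that such maps certify an equivariant
homeomorphism. Sections~\ref{s:models} and \ref{s:equiv} bound the size of the
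smallest certificate. Sections~\ref{s:pattern} and \ref{s:complex} deduce the
two main theorems.

\begin{remark}
We use Kuperberg's algorithm as a subroutine, and we do not lower or compute the
height of its tower. Our algorithm also does not produce a homeomorphism when
one exists. See Section~\ref{s:open}.
\end{remark}

\subsection{History and discussion}

The theory of Haken, Waldhausen, Hemion and Matveev \cite{Matveev} decides
homeomorphism for orientable Haken manifolds with a boundary pattern. Friedl,
Munser, Quintanilha and Santos Rego \cite{FMQS} applied it to graphs in $S^3$.
These algorithms follow hierarchies of unbounded length and come with no
elementary bound. For the decidability of the general orientable case, see
\cite{SS,AFW,K} and Lackenby's survey \cite{L:survey}. Scull \cite{Scull} gave
an explicit bound for closed, orientable hyperbolic manifolds. Kuperberg's
theorem is still the best general bound in the literature
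\cite[Sec.~1.2]{TT}, and we know of no published complexity bound for the
non-orientable problem.

It does not suffice to compare orientation double covers. For example, the
3-torus is the orientation cover of two different flat manifolds. The deck
involutions must be compared up to conjugacy, and the mapping class group in
which the conjugation takes place is usually infinite when there are
Seifert-fibered pieces. Moreover, two-sided projective planes lead to
involutions with fixed points, on manifolds that need not be Haken. These are the
reasons that we work with group actions.

We borrow several ideas. The combination of real algebraic sample points,
straightened simplices, and degree one maps is from Kuperberg's treatment of
hyperbolic manifolds \cite[Sec.~8.5]{K}. We make it equivariant, and we apply it
also to the bases of Seifert fibrations. The rigidity statement in
Section~\ref{s:geom} is essentially known from work of Zimmermann
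\cite{Zimmermann}, Meeks--Scott \cite{MS} and Lee--Raymond \cite{LR}. The
reflection trick is due to Thurston and Davis \cite{Davis}. We retriangulate
parallelity bundles as Lackenby does \cite{L:knot}, we prove uniqueness of disk
decompositions by the method of Hog-Angeloni and Matveev \cite{HM}, and our
exterior of a singular set generalizes the marked exterior in \cite{FMQS}.

\section{Bounded complexity}

\subsection{Conventions}

We work in the PL category. In dimension at most 3 it is equivalent to the
smooth category, also in the presence of a finite group action. By Brown's
Hauptvermutung \cite{Brown}, homeomorphic finite complexes of dimension at most
3 are PL homeomorphic. Group actions are effective, and the prefix ``$G$-''
means equivariant.

A number is \emph{bounded} if its absolute value is at most $E(t)$, where $t$
is the length of the input and $E$ is an elementary recursive function that does
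not depend on the input. A complex, a word, or a system of equations is bounded
if its description has bounded length. A map $K \to L$ is bounded if $K$ has a
bounded subdivision whose simplices are each mapped affinely into a simplex of
$L$. On a universal cover, we count orbits of simplices.

Overlaying subdivisions has polynomial cost. So a composition of boundedly many
bounded maps is bounded, as are the product of two bounded maps and the inverse
of a bounded homeomorphism. Regular neighborhoods and collars of bounded
subcomplexes are also bounded. We will use three other facts.
\begin{enumerate}
\item[(B1)] If a bounded system of integer linear equations is solvable, then it
has a bounded solution. The solutions of the homogeneous system have a bounded
basis.
\item[(B2)] Every connected component of a real algebraic set with bounded
integer equations contains a point with bounded coordinates
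\cite[Thm.~8.8, Lem.~8.9]{K}.
\item[(B3)] The bounded subdivisions of a bounded complex can be listed, up to
combinatorial type, in $\ER$ \cite[Cor.~8.15]{K}. The same holds for invariant
subdivisions, since invariance is a linear condition on vertex positions.
\end{enumerate}

\begin{lemma}\label{l:carrier}
Let $f:K \to L$ be a continuous $G$-map. Suppose that $K$ has a bounded
invariant subdivision into convex cells, each of which is mapped into a simplex
of $L$. Then $f$ is $G$-homotopic to a simplicial $G$-map from a bounded
subdivision of $K$ to the barycentric subdivision of $L$. If $f$ maps a cell
into a subcomplex of $L$, then so does the homotopy.
\end{lemma}

\begin{proof}
Send the barycenter of a cell $c$ to the barycenter of the smallest simplex that
contains $f(c)$. This assignment preserves inclusions, so it is simplicial. The
straight-line homotopy has the stated properties.
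\end{proof}

\subsection{Surfaces}

\begin{lemma}\label{l:flips}
Let a finite group $F$ act on bounded, compact, connected surfaces $\Sigma_1$
and $\Sigma_2$. Let $Y_i \subset \Sigma_i$ consist of the boundary, the points
with non-trivial stabilizer, and an invariant set of vertices. Let
$h:(\Sigma_1,Y_1) \to (\Sigma_2,Y_2)$ be an $F$-homeomorphism. Then there is an
$F$-homeomorphism $\alpha$ of $\Sigma_2$ such that:
\begin{enumerate}
\item $\alpha$ is the identity on $Y_2$, and preserves orientation if $\Sigma_2$
is orientable.
\item $\alpha h$ carries the simplices of a bounded invariant subdivision of
$\Sigma_1$ onto those of a bounded invariant subdivision of $\Sigma_2$.
\end{enumerate}
In particular, $\alpha h$ is $F$-isotopic to a bounded homeomorphism.
\end{lemma}

\begin{proof}
After two barycentric subdivisions, $\Sigma_i/F$ is a surface with a
triangulation $\Theta_i$. The image of $Y_i$ consists of its boundary and some
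vertices. Add vertices until $h$ matches the vertices in $Y_1$ with those in
$Y_2$, and the two quotients have equally many other vertices. After an isotopy
rel $Y_1$, the map $h$ matches the other vertices too. Now $\Theta_2$ and
$h(\Theta_1)$ have the same vertices, so up to isotopy they are connected by
flips through generalized triangulations \cite{Hatcher}.

Call two generalized triangulations equivalent if their lifts to $\Sigma_2$
differ by an $F$-homeomorphism that satisfies condition 1. An equivalence class
is determined by the combinatorial type of the lift, together with the action,
the orientation if there is one, and the names of the cells in $Y_2$. So there
are boundedly many classes. Since equivalences carry flips to flips, a shortest
flip sequence from $\Theta_2$ to the class of $h(\Theta_1)$ visits no class
twice. It thus has bounded length. Each flip is a bounded homeomorphism, and
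their composition gives the required subdivisions.
\end{proof}

We will use two classical facts about planar groups \cite{ZVC}. First, a
type-preserving isomorphism between lattices in $\Isom(\HH^2)$ is induced by a
homeomorphism of $\HH^2$. Second, if two homeomorphisms of $\R^2$ induce the
same isomorphism between crystallographic groups, then they are equivariantly
isotopic.

A homeomorphism between bounded tori is \emph{homologically bounded} if its
matrix on $H_1$ is bounded, in bases represented by bounded cycles.

\begin{lemma}\label{l:tori}
Let a finite group $F$ act on bounded tori $T_1$ and $T_2$.
\begin{enumerate}
\item A homologically bounded $F$-homeomorphism $T_1 \to T_2$ is $F$-isotopic to
a bounded one.
\item If two bounded $F$-maps $T_1 \to T_2$ are $F$-homotopic, then some
$F$-homotopy between them is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Map $T_i$ to $H_1(T_i;\R)/H_1(T_i;\Z)$ in the tautological homotopy class,
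linearly on simplices, with each vertex at the average of its neighbors. This
map is unique up to translation, and it is a homeomorphism by the toroidal Tutte
theorem \cite{CdV}. It gives $T_i$ an affine structure in which $F$ acts
affinely. The edge vectors are bounded, since they are the unique solution of a
bounded linear system.

In case 1, Bieberbach's theorem and the second fact above let us assume that the
homeomorphism is affine. Its linear part is bounded, so the overlay of the two
triangulations is bounded.

In case 2, lift a homotopy to the universal covers. The difference between its
two ends is a periodic function with bounded oscillation. Its mean over the
vertices of $T_1$ is fixed by the linear action of $F$. The fixed subspace is
spanned by bounded lattice vectors, so we can make the difference bounded by
translating one end by a fixed lattice vector. Now take the straight-line
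homotopy, and make it linear on the barycentric subdivision of the prisms.
\end{proof}

\section{Equivariant geometrization}
\label{s:geom}

\subsection{Groups and shadows}

Let $N$ be a compact, connected, aspherical 3-manifold with an action of a
finite group $G$. We write $\pi = \pi_1(N)$, and we let $\Gamma$ be the group of
all lifts of elements of $G$ to the universal cover $\tN$. Thus $\Gamma/\pi = G$.
A $G$-map which is an isomorphism on $\pi_1$ induces an isomorphism
$\Gamma \to \Gamma'$ \emph{over $G$}, meaning one that commutes with the
projections to $G$.

If $N$ is bounded, we choose a bounded, connected subcomplex $D \subset \tN$
whose translates cover $\tN$. The \emph{generators} of $\Gamma$ are the elements
$\gamma$ with $\gamma D \cap D \ne \emptyset$. They give a bounded presentation,
in which bounded loops are represented by bounded words.

Let $\mathcal{F}(N)$ be the set of pairs $(g,C)$, where $g \in G$ is an
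involution and $C$ is an orientable component of its fixed set. If $\dim C > 0$,
we include a choice of orientation in the data. A $G$-homeomorphism $N \to N'$
induces a bijection $\mathcal{F}(N) \to \mathcal{F}(N')$, which we call its
\emph{shadow}.

Suppose that $N$ is closed. By Smith theory, the fixed set of an involution
$\gamma \in \Gamma$ is a point, a line, or a plane. So the components of the
fixed set of $g$ correspond to the $\pi$-conjugacy classes of involutions
$\gamma$ over $g$. Each component is aspherical, and its fundamental group is
the centralizer of $\gamma$ in $\pi$. Therefore any $G$-map between closed,
aspherical 3-manifolds which is an isomorphism on $\pi_1$ has a shadow. The
shadow depends only on the induced isomorphism $\Gamma \to \Gamma'$, and for a
simplicial map it can be computed with simplicial homology.

\subsection{Pieces}

A \emph{truncation} of a lattice in $\Isom(\HH^n)$ is the complement
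$\Omega \subseteq \HH^n$ of an invariant family of open horoballs with disjoint
closures, one at each cusp. By a \emph{piece} we mean a compact, orientable,
aspherical 3-manifold $N$, with incompressible and possibly empty torus
boundary, of one of the following three types.

\begin{theorem}[Thurston, Zimmermann, Meeks--Scott, Dinkelbach--Leeb
\cite{Kapovich,Zimmermann,MS,DL}]\label{th:geom}
If a finite group acts on a piece $N$, then the action of $\Gamma$ on $\tN$ is
conjugate to an isometric action on the corresponding space:
\begin{enumerate}
\item $\Omega \subseteq \HH^3$, if $N$ is \emph{hyperbolic}, meaning that its
interior has a complete hyperbolic metric of finite volume.
\item $\Omega \times \R \subseteq \HH^2 \times \R$, if $N$ is \emph{Seifert},
meaning that it is Seifert-fibered over a hyperbolic orbifold, with Euler number
zero if it is closed.
\item $\R^3$ or $\R^2 \times [-1,1]$, if $N$ is \emph{Euclidean}, meaning that
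it is closed and flat or is an $I$-bundle over a torus or Klein bottle.
\end{enumerate}
\end{theorem}

For a hyperbolic piece, we let $n=3$ and $K=1$. For a Seifert piece, we let
$n=2$ and we let $K$ be the largest normal, virtually cyclic subgroup of
$\Gamma$. A \emph{lattice representation} is a homomorphism
$\rho:\Gamma \to \Isom(\HH^n)$ with kernel $K$, whose image is a lattice, and
under which the stabilizers of boundary planes correspond to the cusp
stabilizers.

In the Seifert case, $K \cap \pi$ is generated by the regular fiber $z$. Define
$\eps:\Gamma \to \{\pm 1\}$ by $\gamma z \gamma^{-1} = z^{\eps(\gamma)}$. A
\emph{cocycle} is a function $\theta:\Gamma \to \R$ such that
$\theta(\gamma\delta) = \theta(\gamma) + \eps(\gamma)\theta(\delta)$. The action
in Theorem~\ref{th:geom} has the form
\begin{equation}\label{e:action}
\gamma(x,s) = \bigl(\rho(\gamma)x,\ \eps(\gamma)s + \theta(\gamma)\bigr),
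\qquad \theta(z) \ne 0.
\end{equation}

\begin{lemma}\label{l:twist}
Let $N$ be a Seifert piece.
\begin{enumerate}
\item If $c$ is a cocycle with $c(z) = 0$, then there is a function
$u:\Omega \to \R$ with $u(\gamma x) = \eps(\gamma)u(x) + c(\gamma)$. The map
$(x,s) \mapsto (x,s+u(x))$ conjugates the action \eqref{e:action} for $\theta$
to the one for $\theta + c$.
\item If $c$ is also integral and vanishes on the fundamental groups of the
boundary tori, then we can choose $u$ with
$u(\del\Omega) \subseteq \frac12\Z$.
\item All actions of the form \eqref{e:action} are conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of a point of $\Omega$ contains $\langle z \rangle$ with finite
index. So its action on $\R$ by $s \mapsto \eps(\gamma)s + c(\gamma)$ has finite
image, and has a fixed point. This gives $u$ near each orbit, and an invariant
partition of unity gives it everywhere. In case 2, the same reasoning applies to
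the stabilizer of a boundary line, with a fixed point in $\frac12\Z$. For case
3, any two lattice representations are conjugate by a homeomorphism of their
truncations. We then rescale $\R$ so that the two cocycles agree on $z$, and
apply case 1.
\end{proof}

\subsection{Decomposition and rigidity}

Let $G$ act on an admissible manifold $W$. A \emph{decomposition} of $W$ is an
invariant system of disjoint tori, such that the stabilizer of each torus
preserves its sides, of the following form. If $W$ is a Sol manifold, the system
is the orbit of one incompressible torus. Otherwise it consists of two parallel
copies of each JSJ torus. A decomposition cuts $W$ into pieces, each with an
action of its stabilizer. We always make constructions on one piece or torus in
each orbit, and transport them to the others by $G$.

\begin{lemma}\label{l:decomp}
If $W$ is bounded, then it has a bounded decomposition.
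\end{lemma}

\begin{proof}
The JSJ tori have bounded normal representatives \cite[Sec.~8.2]{K}. Choose a
representative of least PL area in each of their homotopy classes, using an
invariant metric on the 2-skeleton. It has least weight, so it is bounded too.
By Jaco and Rubinstein's version \cite{JR:minimal} of the theorems of
Freedman--Hass--Scott \cite{FHS}, each representative is an embedding or a
double cover of an embedded Klein bottle, and any two of their translates have
equal or disjoint images. The union of all translates is thus a bounded,
invariant surface.

Take the boundaries of two nested, invariant regular neighborhoods of this
surface. If $W$ is Sol, keep one orbit of these tori. Otherwise, keep the two
outermost tori in each parallelism class.
\end{proof}

The group $\Gamma$ acts on the tree dual to the lifted decomposition.

\begin{proposition}\label{p:rigid}
Let $W_1$ and $W_2$ be admissible $G$-manifolds with decompositions, and let
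$\psi:\Gamma_1 \to \Gamma_2$ be an isomorphism over $G$. Then there is a
$\psi$-equivariant isomorphism of the dual trees. Every such isomorphism is
induced by a $\psi$-equivariant homeomorphism of the universal covers that
respects the decompositions. In particular, $W_1$ and $W_2$ are
$G$-homeomorphic.
\end{proposition}

\begin{proof}
The map $\psi$ restricts to an isomorphism of fundamental groups. Outside of the
Sol case, this restriction induces an equivariant isomorphism of JSJ trees. It
is unique, because the trees are minimal and are not lines, so it is also
$\psi$-equivariant. The dual trees are the barycentric subdivisions of the JSJ
trees.

In the Sol case the dual trees are lines, and $\psi$ respects the fiber
subgroups $\Z^2$. The quotient $\Gamma_i/\Z^2$ has two ends. Such a group has
only one action on a line with one orbit of edges and no inversions, up to
equivariant isomorphism. This proves the first claim.

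On each lifted piece, $\psi$ is induced by a homeomorphism. This follows from
Theorem~\ref{th:geom}, together with Mostow--Prasad rigidity,
Lemma~\ref{l:twist}, or Bieberbach's theorem, according to the type. In the
first two types, a boundary plane is determined by its stabilizer, so the
homeomorphism agrees with the map of trees. For $\R^2 \times [-1,1]$, we choose
the direction of the interval so that it agrees. Each lifted torus now has two
equivariant homeomorphisms, one from each side. They are equivariantly isotopic,
and we insert the isotopy in a collar.
\end{proof}

\section{Bounded models}
\label{s:models}

A $G$-homeomorphism between triangulated pieces is \emph{short} if it is
$G$-homotopic, as a map of pairs $(N,\del N) \to (N',\del N')$, to a bounded
map. A composition of two short homeomorphisms is short. We make no claim about
inverses.

In each space of Theorem~\ref{th:geom}, and in each of its boundary planes, the
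fixed sets of finite subgroups are contractible. So two equivariant maps of pairs
are equivariantly homotopic if they induce the same group homomorphism and the
same map on the set of boundary planes. To show that a homeomorphism is short,
it is thus enough to construct one bounded map that agrees with it in these two
respects.

\subsection{Straight maps}

\begin{lemma}\label{l:straight}
Let $N$ be a bounded hyperbolic or Seifert piece with an action of $G$. Then
there is a lattice representation $\rho$, a bounded invariant triangulation of
its truncation $\Omega$, and a bounded equivariant map
$(\tN,\del\tN) \to (\Omega,\del\Omega)$. The triangulation is constructed from
the lattice $\rho(\Gamma)$ alone.
\end{lemma}

\begin{proof}
Step 1: We choose $\rho$. Consider the homomorphisms
$\Gamma \to \mathrm{O}(n,1)$ that are unipotent on the fundamental groups of the
boundary tori. They form a real algebraic set with bounded equations. We claim
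that the lattice representations are an open and closed subset.

If $n=3$, they form one conjugacy class, which is closed, and which is open by
Calabi--Weil rigidity \cite[Sec.~8.10]{Kapovich}. If $n=2$, it is classical that
they are open and closed among those representations in the set that kill $K$.
So we only need to check that a representation $\rho'$ near a lattice
representation kills $K$. The centralizer of $K$ has finite index in $\Gamma$,
so its image under $\rho'$ contains two hyperbolic translations with no common
fixed point. Only the identity commutes with both of them, which proves the
claim.

By (B2), there is now a lattice representation $\rho$ and a point
$p \in \HH^n$ which every generator moves a bounded distance.

Step 2: We straighten. Cone each boundary plane of $\tN$ to an ideal vertex, and
map this vertex to the corresponding cusp. The stabilizer of an ordinary vertex
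of $D$ consists of generators, so it fixes a point at a bounded distance from
$p$. We can therefore map the ordinary vertices to $\HH^n$ equivariantly, with
those of $D$ at a bounded distance from $p$. Represent the images by unit
timelike vectors and equivariantly chosen null vectors in Minkowski space.
Extend linearly on simplices, and projectivize.

This straight map is onto $\HH^n$. Indeed, on a finite cover of $N$ it is
homotopic, relative to the ideal vertices, to a homeomorphism if $n=3$, or to
the projection of a product circle bundle if $n=2$. In either case the
fundamental cohomology class of the target pulls back to a non-zero class.

Step 3: We estimate distances. By the Kazhdan--Margulis theorem, there is a
universal $\delta > 0$ with two properties. First, some point $o$ is moved at
least $\delta$ by every non-trivial element of $\rho(\Gamma)$. Second, the
horoballs $B_\xi$ on which some non-trivial unipotent element fixing $\xi$ has
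displacement less than $\delta$ are disjoint. Let $r$ be the nearest-point
retraction of $\HH^n$ onto the complement of these horoballs. Note that
$r(o) = o$.

Each horoball is moved off itself by some generator, so $p$ has bounded depth in
every horoball. If $\xi$ is an ideal vertex next to $D$, then the corresponding
torus group is generated by two bounded words, which move $p$ a bounded
distance. Hence $p$ is at a bounded distance from $\del B_\xi$, and the torus
group has a fundamental domain of bounded diameter in $\del B_\xi$. It follows
that for each straight simplex $\sigma$, the set $r(\sigma)$ lies in a bounded
ball around a point of $\Gamma p$. Since the straight map is onto, every point
outside of the horoballs is at a bounded distance from $\Gamma p$. This applies
to $o$, so every such point is within a bounded distance $\ell$ of $\Gamma o$.

Step 4: We triangulate. Let $V$ be the Voronoi cell of $o$ for the orbit
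$\Gamma o$. We claim that $r(V)$ lies in a bounded ball around $o$. This is clear
for points outside of the horoballs. Suppose that $x \in V \cap B_\xi$ has depth
$s$, and use the upper half-space model with $\del B_\xi$ at height 1. Then
$d(x,o) \le s + \ell$, so the height of $o$ is between $e^{-\ell}$ and 1. Also
$o$ is at least as close to $x$ as any of its translates under the torus group
of $\xi$. So the horizontal distance from $o$ to $x$ is bounded, and the claim
follows.

The orbit $\Gamma o$ is $\delta$-separated, so a bounded ball contains boundedly
many of its points. Hence each Voronoi cell meets boundedly many others, and
each straight simplex meets boundedly many Voronoi cells. An invariant, geodesic
barycentric subdivision of the Voronoi tiling is therefore a bounded
triangulation, with ideal vertices at the cusps.

The preimage of one of its simplices in a straightened simplex is convex, since
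it is defined by linear inequalities. So Lemma~\ref{l:carrier} replaces the
straight map by a bounded simplicial map, in which only ideal vertices go to
ideal vertices. On both sides, delete the points at which the barycentric
coordinate of an ideal vertex exceeds $\frac12$. What remains is the required
map, on $\tN$ with a collar attached.
\end{proof}

\subsection{The model of one piece}

\begin{proposition}\label{p:model}
Every bounded piece $N$ with an action of $G$ has a short $G$-homeomorphism
$k:N \to N^*$ to a bounded \emph{model} $N^*$, which is constructed in the
proof.
\end{proposition}

\begin{proof}
If $N$ is hyperbolic, we let $N^* = \Omega/\pi$ and apply
Lemma~\ref{l:straight}.

Suppose that $N$ is Seifert, and take $\rho$ and $\Omega$ from
Lemma~\ref{l:straight}. By (B1), the cocycles are spanned by integral cocycles
that are bounded on the generators. Some cocycle is non-zero on $z$, so we can
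choose a bounded integral $\theta$ with $d = \theta(z) > 0$. Let
$N^* = (\Omega \times \R)/\pi$ with the action \eqref{e:action}, where $\R$ has
its vertices at $\frac12\Z$ and the product cells are barycentrically
subdivided. Lemma~\ref{l:twist} provides $k$.

Since $\theta$ is bounded on the generators, there is an equivariant function
$\tN \to \R$ which is linear on simplices and has bounded values on $D$. Its
product with the map of Lemma~\ref{l:straight} is a bounded map
$\tN \to \Omega \times \R$, so $k$ is short. This map has degree $\pm1$ and is
therefore onto. Hence $N^*$ has boundedly many simplices. In particular, $d$ is
bounded, and the fiber is a bounded loop in $N^*$ and in each of its boundary
tori.

Suppose that $N$ is Euclidean. The translation subgroup $L \subseteq \pi$ has
rank 2 or 3, and is the first homology of a cover of $N$ of bounded degree. The
extension of $\Gamma/L$ by $L$ thus has a bounded factor set. Averaging this
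factor set gives the affine action of $\Gamma$ on $L \otimes \R$, in which the
generators have bounded rational coefficients with a bounded common denominator.
Averaging also gives a bounded, integral, invariant inner product. The Voronoi
tiling of an orbit then has a bounded invariant triangulation, and a straight
map to it is bounded. If $N$ has boundary, we multiply by $[-1,1]$, sending
boundary vertices to $\pm 1$ and interior vertices to $0$. The quotient by $\pi$
is $N^*$.
\end{proof}

\subsection{Two triangulations of one piece}

The next proposition deals with the infinite mapping class groups.

\begin{proposition}\label{p:compare}
Let $k:N \to N^*$ be as in Proposition~\ref{p:model}, and let $h:N' \to N$ be a
$G$-homeomorphism from another bounded piece.
\begin{enumerate}
\item If $N$ is hyperbolic, then $kh$ is short.
\item Suppose that $N$ is Seifert or Euclidean, and that $h$ is homologically
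bounded on each boundary torus. Then $gkh$ is short for some $G$-homeomorphism
$g$ of $N^*$ which is the identity on $\del N^*$ and has trivial shadow.
\end{enumerate}
\end{proposition}

\begin{proof}
We identify $\Gamma'$ with $\Gamma$ by means of $kh$. In case 1, apply
Lemma~\ref{l:straight} to $N'$. By Mostow--Prasad rigidity, the representation
that it gives is conjugate to $\rho$. So we can use the same triangulation of
$\Omega$ as for $N$.

\emph{The Seifert case.} The short map from $N'$ to its own model is
homologically bounded on the boundary tori, and so is its inverse. We can
therefore assume that $N' = (\Omega' \times \R)/\pi$ is itself a model. We first
correct $kh$ along the base, and then along the fibers.

Let $\Gamma_0$ be the subgroup of $\pi$ that acts trivially on the factor $\R$
of $\Omega \times \R$. It is normal in $\Gamma$, and it acts freely on $\Omega$
and $\Omega'$, preserving orientation. The group
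$F = \rho(\Gamma)/\rho(\Gamma_0)$ has order at most $2d|G|$. So
$\Sigma = \Omega/\Gamma_0$ and $\Sigma' = \Omega'/\Gamma_0$ are bounded surfaces
with actions of $F$. A $\Gamma$-homeomorphism $\Omega' \to \Omega$ descends to
an $F$-homeomorphism $\phi:\Sigma' \to \Sigma$. Let $\alpha$ be the correction
of $\phi$ given by Lemma~\ref{l:flips}.

The map $\alpha \times \mathrm{id}$ of $\Sigma \times \R$ commutes with
$\Gamma/\Gamma_0$, so it descends to a $G$-homeomorphism $g_1$ of $N^*$ which is
the identity on the boundary. Each fixed set in $\Sigma \times \R$ is a product
of fixed sets in the factors. Since $\alpha$ preserves orientation and fixes all
points with non-trivial stabilizer, $g_1$ has trivial shadow. We now replace
$kh$ by $g_1kh$, and change the identification of the groups accordingly. A
bounded homeomorphism isotopic to $\alpha\phi$ then gives a bounded equivariant
map of pairs
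\begin{equation}\label{e:base}
\Omega' \times \R \to \Omega' \to \Omega.
\end{equation}

Next, regard the cocycle $\theta$ of $N^*$ as an integer vector indexed by the
generators that come from $N'$. This vector may be very large. But it satisfies
the cocycle equations, and it has bounded values on $z$ and on bounded
generators of the boundary tori of $N'$. The last point uses the hypothesis on
$h$. All of these elements are bounded words, so $\theta$ solves a bounded
linear system. By (B1), the homogeneous system has an integral solution $c$ such
that $\theta + 2dc$ is bounded.

Let $u$ be the function that Lemma~\ref{l:twist} assigns to $c$, with
$u(\del\Omega) \subseteq \frac12\Z$. The map
\[ (x,s) \mapsto (x,\ s + 2d\,u(x)) \]
conjugates $\gamma$ to $z^{2c(\gamma)}\gamma$. So it descends to a
$G$-homeomorphism $g_2$ of $N^*$, which is the identity over every point $x$
with $u(x) \in \frac12\Z$. These points include $\del\Omega$, and also the fixed
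points of each involution $\gamma$ with $\eps(\gamma) = -1$, where
$u = c(\gamma)/2$. If instead $\eps(\gamma) = 1$, then the fixed set of $\gamma$
is a union of fibers, and $g_2$ preserves it with its orientation. Thus $g_2$
has trivial shadow.

Composing with $g_2$ does not change the action on $\Omega$, and it replaces
$\theta$ by the bounded cocycle $\theta + 2dc$. As in Proposition~\ref{p:model},
we get a bounded equivariant function on $\Omega' \times \R$. Together with
\eqref{e:base}, it shows that we can take $g = g_2g_1$.

\emph{The Euclidean case.} Each of $N$ and $N'$ gives a basis of $L$ in which
its generators act by bounded affine maps. Let $A$ be the change of basis. If
$A$ is bounded, then the generators from $N'$ move some point of the model a
bounded distance, and a straight map shows that $kh$ is short. If there is a
boundary torus, then $A$ is bounded by hypothesis and we take $g = \mathrm{id}$.

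Suppose that $N$ is closed. After bounded changes of basis, both invariant inner
products are Minkowski reduced. Then the groups of linear parts
$\Phi,\Phi' \subset \GL(3,\Z)$ belong to a fixed finite list. The matrix $A$
conjugates $\Phi'$ to $\Phi$, so it lies in one of finitely many cosets of the
normalizer of $\Phi$. This normalizer is finitely generated, since it is
virtually arithmetic. We fix generators and coset representatives once and for
all.

Let $q$ be the common denominator of the translation parts in $N^*$, and let
$m = 6q$. Since $\GL(3,\Z/m)$ has bounded order, each element of the normalizer
is congruent mod $m$ to a bounded word. So $BA$ is bounded for some $B$ in the
normalizer with $B \equiv I \bmod m$.

Reduction mod $m$ is injective on $\Phi$, so $B$ centralizes $\Phi$. Also $B$
preserves all translation parts mod $L$. It therefore induces a
$G$-homeomorphism $g$ of $N^*$. An involution $x \mapsto \eta x + v$ in $\Gamma$
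fixes the point $v/2$, and $B$ fixes this point mod $L$. The determinant of $B$
on the fixed lattice of $\eta$ is $\pm 1$ and is congruent to 1 mod $m$, so it
is 1. Hence $g$ has trivial shadow.
\end{proof}

\section{Equivariant homeomorphism is in $\ER$}
\label{s:equiv}

We will prove Theorem~\ref{th:actions} in the following stronger form.

\begin{theorem}\label{th:shadows}
Given admissible $G$-manifolds $W_1$ and $W_2$, it is in $\ER$ to list the
shadows of all $G$-homeomorphisms $W_1 \to W_2$.
\end{theorem}

Fix bounded decompositions of $W_1$ and $W_2$, using Lemma~\ref{l:decomp}.

\begin{lemma}\label{l:edges}
Every $G$-homeomorphism $W_1 \to W_2$ has the same shadow as one that respects
the decompositions and is homologically bounded on every torus.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:rigid}, the induced isomorphism $\psi$ is also induced by
a $G$-homeomorphism $h$ that respects the decompositions. The shadow depends
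only on $\psi$.

Suppose that the manifolds are not Sol. The two copies of a JSJ torus have
boundedly related homology bases, so we need not distinguish them. If the torus
has a hyperbolic piece on one side, then $h$ is homologically bounded on it by
case 1 of Proposition~\ref{p:compare}. If both sides are Seifert pieces, then
their fibers are two distinct bounded slopes. Otherwise one side is a twisted
$I$-bundle over a Klein bottle, and the eigenlines of its holonomy involution are
two distinct bounded slopes. In either of the last two cases $h$ carries these
slopes to their counterparts, which bounds its matrix.

Now suppose that the manifolds are Sol. There is only one orbit of tori, so it
is enough to consider one torus $T_1$ and its image $T_2$. Let $A$ be the matrix
of $h$ on $H_1(T_1)$. Let $b_1 \in \pi_1(W_1)$ translate the dual line by the
least possible amount, and let $b_2 = \psi(b_1)$. Then $b_i$ acts on $H_1(T_i)$
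by a hyperbolic matrix $B_i$. This matrix is the monodromy of $W_i$ or of a
double cover. It is bounded, since it is a product of bounded matrices, one for
each piece crossed.

Since $AB_1 = B_2A$, the matrix $A$ is diagonal with respect to bounded
eigenbases, and the product of its diagonal entries is bounded. Multiplying by a
power of $B_2$, we can bring the absolute value of the first entry between 1 and
the spectral radius of $B_2$. Thus $A = B_2^jA_0$ with $A_0$ bounded.

If $\Gamma_1$ acts on its line by translations, then the isomorphism of lines in
Proposition~\ref{p:rigid} can be shifted by any number of periods. This replaces
$A$ by $A_0$ without changing $\psi$. Otherwise, some element of $\Gamma_1$
reflects the line in a piece next to $T_1$. It and its image under $\psi$ act on
homology by matrices $R_1$ and $R_2$. These are bounded because they are linear
parts in bounded Euclidean pieces. Since $R_iB_iR_i^{-1} = B_i^{-1}$, we get
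\[ R_2 = AR_1A^{-1} = B_2^{2j}A_0R_1A_0^{-1}. \]
So $j$ is bounded, and so is $A$.
\end{proof}

\begin{proposition}\label{p:certificate}
Let $h:W_1 \to W_2$ be a $G$-homeomorphism. Then there is a bounded $G$-manifold
$W^*$ homeomorphic to $W_1$, and there are bounded $G$-maps $f_i:W_i \to W^*$ of
degree $\pm 1$, such that $f_1$ and $f_2h$ have the same shadow.
\end{proposition}

Note that such maps $f_i$ do have shadows. A map of degree $\pm 1$ is onto on
$\pi_1$. Since 3-manifold groups are residually finite \cite{Hempel:rf} and hence
Hopfian, it is an isomorphism on $\pi_1$ when the two manifolds are
homeomorphic.

\begin{proof}
We can assume that $h$ is as in Lemma~\ref{l:edges}. For each piece $N$ of
$W_1$, take its model $k:N \to N^*$. The gluing maps of $W_1$ induce gluing maps
between the models. They are homologically bounded because each $k$ is short. By
Lemma~\ref{l:tori}, we can make them bounded with equivariant isotopies. Let
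$W^*$ be the union of the models, joined by the mapping cylinders of these
bounded homeomorphisms. We likewise thicken the tori of $W_1$ and $W_2$. The
maps $k$ and the isotopies then form a $G$-homeomorphism $k_1:W_1 \to W^*$.

Apply Proposition~\ref{p:compare} to $h^{-1}$ on each piece. The corrections $g$
are the identity on the boundary, so they form a $G$-homeomorphism $g$ of $W^*$.
Every component of a fixed set is transverse to the tori, so it meets a piece.
Hence $g$ has trivial shadow. Let $k_2 = gk_1h^{-1}$.

Both $k_1$ and $k_2$ are short on every piece. Define $f_i$ on each piece to be
a bounded map of pairs which is equivariantly homotopic to $k_i$. Extend it over
the thickened tori, preserving levels, by case 2 of Lemma~\ref{l:tori}. Then
$f_i$ takes pieces to pieces and thickened tori to thickened tori. So its degree
on $W_i$, and its degree on any orientable component of a fixed set, can be
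computed within one piece. There they agree with the degrees of $k_i$. Thus
$f_i$ has degree $\pm 1$ and has the same shadow as $k_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shadows}]
List all closed, connected, orientable, triangulated $G$-manifolds $W^*$, and
all simplicial $G$-maps $f_i$ from subdivisions of $W_i$ to $W^*$, up to the
bound given by Proposition~\ref{p:certificate} and Lemma~\ref{l:carrier}. This
is in $\ER$ by (B3). Keep the cases in which both degrees are $\pm 1$ and
$W_1 \cong W^* \cong W_2$. We test the last condition with Kuperberg's
algorithm, trying both orientations. In each remaining case, output the shadow
of $f_1$ followed by the inverse of the shadow of $f_2$.

By Proposition~\ref{p:certificate}, the shadow of every $G$-homeomorphism
appears. Conversely, each output is the shadow of the isomorphism
$(f_2)_*^{-1}(f_1)_*:\Gamma_1 \to \Gamma_2$ over $G$. By
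Proposition~\ref{p:rigid}, this isomorphism is induced by a $G$-homeomorphism.
\end{proof}

\section{Homeomorphism is in $\ER$}
\label{s:pattern}

\subsection{Boundary patterns}

A \emph{pattern} on a compact 3-manifold $M$ consists of a compact subsurface
$R \subseteq \del M$, a label on each component of the closure of
$\del M \setminus R$, and orientations of some of these components. We call the
components \emph{faces}. An \emph{instance} consists of two triangulated
manifolds with patterns, together with a homeomorphism $f:R_1 \to R_2$ which is
simplicial on given subdivisions. A \emph{solution} is a homeomorphism
$M_1 \to M_2$ that extends $f$ and preserves the labels and the given
orientations.

\begin{theorem}\label{th:pattern}
It is in $\ER$ to determine whether an instance has a solution.
\end{theorem}

Theorem~\ref{th:main} is the case with $R$ empty, all labels equal, and no
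orientations.

An instance is \emph{strict} if the manifolds are connected, the labels on each
one are distinct, all orientable faces are oriented, and $f$ extends to a
homeomorphism $\del M_1 \to \del M_2$ that preserves labels and orientations.
The last condition can be checked using the classification of surfaces. Any
instance reduces to boundedly many strict instances, by trying all matchings of
components and faces and all missing orientations. We make this reduction before
each of the stages below.

\subsection{Normal surfaces}

\begin{theorem}[Jaco--Rubinstein, Jaco--Tollefson]\label{th:sphere}
Let a finite group act on a bounded, compact, orientable, reducible 3-manifold
with no boundary spheres. Then there is a bounded, essential normal sphere which
is equal to or disjoint from each of its translates, and whose stabilizer
preserves its sides.
\end{theorem}

Here a sphere is essential if it does not bound a ball. The equivariant sphere
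of \cite{JR:minimal,JR:surgery} is obtained by minimizing PL area, so it has
least weight. It is bounded because some essential sphere is a fundamental
surface \cite{JT}, \cite[Sec.~8.2]{K}. To get the last condition, we pass to a
boundary component of an invariant regular neighborhood.

We will cut along normal surfaces a linear number of times. The next lemma keeps
this from creating a tower of linear height.

\begin{lemma}\label{l:cut}
Let $M$ have a pattern and a triangulation with $n$ tetrahedra. Let $S$ be a
normal sphere, two-sided projective plane, or disk, disjoint from $R$. Then $M$
cut along $S$ has a triangulation with $O(n)$ tetrahedra, in which $R$ is only
barycentrically subdivided. It can be computed in elementary recursive time in
$n$ and the weight of $S$.
\end{lemma}

\begin{proof}
The surface cuts each tetrahedron into prisms between parallel normal disks, and
at most six other cells. Glue the prisms to each other along their vertical
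rectangles. The result is an $I$-bundle over a compact surface $B$. Mark the
edges of $\del B$ whose rectangles are glued to the other cells. There are
$O(n)$ marked edges, and at most one circle of $\del B$ has none.

Each component of $B$ is covered by a subsurface of $S$, so it embeds in $S^2$
or $P^2$. At most one component is closed. Hence $B$ can be retriangulated with
$O(n)$ triangles, keeping the marked edges. Rebuild the $I$-bundle over this
triangulation, glue the other cells back, and subdivide barycentrically twice.
\end{proof}

\subsection{Spheres and projective planes}

Let $\hat{M}$ be the orientation double cover of $M$, with its boundary spheres
capped by cones. The deck involution extends to $\hat{M}$, with one isolated
fixed point for each projective plane in $\del M$. A normal surface in $\hat{M}$
misses the cone points, so its image lies in $M$ with a collar attached.
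Lemma~\ref{l:cut} still applies to such a surface, after we truncate the cells
at the cone points.

We call a connected manifold $M$ \emph{reduced} if it is a ball, or if it has no
boundary spheres and the components of $\hat{M}$ are irreducible. A reduced
manifold is irreducible, since the two lifts of a sphere bound disjoint balls.
Each two-sided projective plane in it is boundary-parallel. Indeed, its lift
bounds an invariant ball, on which the involution is standard
\cite{Livesay,DL}.

\begin{proposition}\label{p:spheres}
Theorem~\ref{th:pattern} follows from its special case for reduced manifolds.
\end{proposition}

\begin{proof}
We first compute the decompositions. Split off a ball summand for each boundary
sphere. As long as $\hat{M}$ has a reducible component, Theorem~\ref{th:sphere}
gives a sphere or a two-sided projective plane in $M$ with an essential lift. We
find one by a bounded search, using 3-sphere recognition. We cut along it, cap
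the new boundary spheres, and apply Lemma~\ref{l:cut}. Each round cuts $\hat{M}$
along one or two essential spheres, so by Grushko's theorem there are linearly
many rounds. The triangulations thus stay bounded, and at the end every
component is reduced.

Gluing the projective planes back together gives the irreducible summands of
$M$, apart from copies of $S^3$. The dual graph of the spheres gives the number
of summands that are sphere bundles over $S^1$. Within each irreducible summand,
we discard redundant projective planes until none is parallel to another or to
the boundary. For this we recognize $P^2 \times I$ as the only non-orientable
reduced manifold with $\hat{M} \cong S^3$.

The proof of uniqueness of the prime decomposition \cite[Ch.~3]{Hempel} changes
sphere systems only in the interior. So a solution yields a matching of the
irreducible summands, and solutions for the matched pairs. The manifolds $M_1$
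and $M_2$ must also agree in orientability and in the number of sphere bundles.
If they are orientable, then we orient $M_1$, try both orientations of $M_2$,
and require the maps of summands to preserve orientation. For a closed summand
this is Kuperberg's problem. For a summand with boundary, it is a condition that
can be read from the orientations of the faces.

These conditions are sufficient. This is clear in the oriented case. In the
non-orientable case, attach all other summands to one non-orientable summand,
which may be a twisted sphere bundle. Sliding an attaching ball around an
orientation-reversing loop shows that the result, rel boundary, does not depend
on the attaching maps. It also does not depend on which of the other sphere
bundles are twisted.

Finally, the system of projective planes in an irreducible summand is unique up
to isotopy \cite{Negami}. Indeed, two such systems meet in curves that are
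two-sided in each system, and therefore bound disks. So the systems can be made
disjoint, and then they are parallel by maximality. All homeomorphisms of $P^2$
are isotopic. We can therefore cut along the systems, label the new faces, and
try all matchings of the projective planes and their sides.
\end{proof}

\subsection{Disks}

A \emph{compressing disk} is a properly embedded disk whose boundary lies in a
face and does not bound a disk in that face. A \emph{blank ball} is a ball whose
boundary is one face. Given a reduced $M$, cut along compressing disks until
there are none, and discard the blank balls. The new faces inherit their labels
and any orientations. Call the result $M^\circ$.

\begin{proposition}\label{p:disks}
The components of $M^\circ$ are reduced, and it is in $\ER$ to compute
$M^\circ$. A strict instance with reduced manifolds has a solution if and only
if the induced instance on $M_1^\circ$ and $M_2^\circ$ does.
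\end{proposition}

\begin{proof}
Cutting along a disk preserves the irreducibility of $M$ and $\hat{M}$, so the
components stay reduced. The boundaries of the successive disks can be taken to
be disjoint and non-parallel in the original faces, so there are linearly many
cuts.

Let $F$ be a compressible face. Suppose first that a complementary region of $F$
in $\del M$ is a disk. Then a parallel copy of this region is a compressing
disk, and cutting along it moves its pattern to a new ball. Otherwise every
compressing curve of $F$ is essential in $\del M$. Double $\hat{M}$ along the
preimage of $F$. The double is reducible, has no boundary spheres, and has an
action of $(\Z/2)^2$. The sphere given by Theorem~\ref{th:sphere} must cross the
doubling surface, since $\hat{M}$ is irreducible. So it is the double of an
essential disk. This disk misses the fixed points of the deck involution, so it
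is not invariant. It thus projects to a bounded, normal compressing disk in $M$.
We find such a disk by a search and apply Lemma~\ref{l:cut}. This proves the
first claim.

Next, $M^\circ$ is independent of the choices, up to a homeomorphism which is
the identity on $R$ and preserves labels and orientations. By induction on the
largest possible number of cuts, the outcome depends at most on the first disk.
Two disjoint disks $D$ and $D'$ have the same outcome, because we can cut along
both. (If the second disk is no longer a compressing disk, then cutting along it
only splits off a blank ball.) In general we can assume that $D$ and $D'$ meet
in arcs. An outermost subdisk of $D$ splits $D'$ into two disks, and one of them
is a compressing disk $D''$. It is disjoint from $D'$ and meets $D$ in fewer
arcs, so a second induction applies. Thus a solution for $M_1$ and $M_2$ gives
one for $M_1^\circ$ and $M_2^\circ$.

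Conversely, $M$ is recovered by attaching 1-handles to $M^\circ$ and the blank
balls. We put the handles for each original face $F$ in a normal form. Choose a
central face $F_0$ among the faces of $M^\circ$ with the label of $F$,
non-orientable if possible. If there are no such faces, use a blank ball. After
sliding handles and cancelling blank balls, every other face with that label is
joined to $F_0$ by one handle, and the remaining handles have both feet in
$F_0$. Their number is determined by $\chi(F)$.

If $F$ is orientable, then all handles respect the inherited orientations. If
not, then either $F_0$ is non-orientable, or some handle with both feet in $F_0$
is twisted. In either case we can twist or untwist any other handle, by sliding
one of its feet around an orientation-reversing loop. So $M$ is determined, rel
$R$, by $M^\circ$ together with the Euler characteristic and orientability of
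each original face. In a strict instance, the latter data agree for $M_1$ and
$M_2$.
\end{proof}

\subsection{Mirrors}

We are left with a strict instance in which the manifolds are reduced and the
faces are incompressible. If a boundary component is a projective plane, then we
can replace its pattern by one labelled face, since all homeomorphisms of $P^2$
are isotopic. Closed, orientable manifolds are covered by Kuperberg's theorem.
Blank balls and $P^2 \times I$ can be recognized, and a strict instance between
two copies of either one has a solution. We exclude these cases from now on. We
can also assume that $M_1$ and $M_2$ agree in orientability.

Cone off the boundary circles of $R = R_1$ and take a barycentric subdivision.
The result is a flag triangulation of a closed surface, in which any two cone
points are at least four edges apart. The dual cells of the other vertices tile
a copy of $R$. We call these cells \emph{bricks}, and we transfer them to $R_2$
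by $f$. A \emph{mirror} is a brick, or a face which is not a projective plane.
The boundaries of the mirrors form a trivalent graph.

Suppose that there are $m$ mirrors. Cone off the projective planes in $\del M$.
Take $2^m$ copies of the result, indexed by $(\Z/2)^m$, and glue two copies
along the $j$th mirror when their indices differ exactly in coordinate $j$. If
$M$ is non-orientable, pass to the orientation double cover, branched at the
cone points. We obtain a bounded, closed, connected, orientable 3-manifold $W$
with an action of $G = (\Z/2)^m$ or $(\Z/2)^{m+1}$. The quotient orbifold is the
coned manifold $M$, with mirrors that meet at right angles. Some element of $G$
reverses orientation.

\begin{lemma}\label{l:admissible}
The manifold $W$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $W$ is reducible, and let $S$ be a sphere from
Theorem~\ref{th:sphere}. Its image in $W/G$ is a two-sided 2-orbifold of
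positive Euler characteristic that misses the cone points. So the image is a
sphere, a projective plane, or a disk whose boundary $c$ crosses $j \le 3$ edges
of the graph. In the first two cases it bounds a ball or a cone on $P^2$, since
$M$ is reduced.

In the third case, we claim that $c$ bounds a small disk around a point of
$\del M$, up to an isotopy that preserves the graph. If $j=0$, this holds
because the mirrors are incompressible. We cannot have $j=1$, because each edge
separates two different mirrors. If $j$ is 2 or 3, then $c$ visits $j$ pairwise
adjacent mirrors. At most one of them is a face, and $c$ enters and leaves it
through the same boundary circle, since the cone points of the flag
triangulation are far apart. The flag condition then shows that $c$ crosses one
edge twice, or crosses the three edges at a vertex. So $c$ agrees with the
boundary of a small disk, except possibly for its arc in a face. That arc and
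the short arc with the same ends form a loop which is null-homotopic in $M$, and
hence in the face. This proves the claim.

Since $M$ is irreducible, in every case the image of $S$ bounds the quotient of
a ball by a finite linear group. So $S$ bounds a ball, a contradiction.

Now suppose that $\pi_1(W)$ is finite. Then $\Gamma$ acts orthogonally on $S^3$
\cite{DL}. If there are mirrors, then there are at most four, because a chamber
of a finite reflection group in $\mathrm{O}(4)$ has at most four walls. So there
are no bricks. Then no two mirrors meet, so $\Gamma$ has only one reflection,
and $W/G$ is a hemisphere or its quotient by the antipodal map. The first is a
blank ball, and the second has a projective plane as a mirror. We have excluded
both.

If there are no mirrors, then no non-trivial element of $\Gamma$ fixes a circle.
Every orientation-reversing element has a fixed point, so it is conjugate to
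$\mathrm{diag}(1,-1,-1,-1)$. The product of two different elements of this form
fixes a circle. Hence $|\Gamma| = 2$ and $M \cong P^2 \times I$, which we have
also excluded.

So $W$ is irreducible with infinite fundamental group, and is aspherical. It has
an orientation-reversing homeomorphism, so it is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pattern}]
After Propositions~\ref{p:spheres} and \ref{p:disks}, construct $W_1$ and $W_2$,
numbering corresponding mirrors alike. The $G$-homeomorphisms $W_1 \to W_2$ are
the lifts of those homeomorphisms $M_1 \to M_2$ that take each mirror to its
counterpart, up to isotopy near the cone points. Each edge and vertex of the
graph is determined by the mirrors that contain it. So by the Alexander trick,
such a homeomorphism can be isotoped to agree with $f$ on $R_1$.

It then preserves the orientation of every orientable face with boundary, since
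the instance is strict. It is a solution exactly when it also preserves the
labels of the projective planes and the orientations of the closed, orientable
faces. The former correspond to isolated fixed points of involutions in $G$, and
the latter lift to orientable fixed surfaces. So both conditions can be read
from the shadow, and Theorem~\ref{th:shadows} decides whether they can be met.
\end{proof}

\section{Complexes}
\label{s:complex}

We now allow labels on the vertices, edges and triangles of a complex. A point
has the label of the open simplex that contains it, and we treat ``unlabelled''
as a label.

\begin{theorem}\label{th:relative}
Let $X_1$ and $X_2$ be finite labelled complexes of dimension at most $3$, and
let $f:A_1 \to A_2$ be a simplicial isomorphism between subcomplexes of
dimension at most $2$. Suppose that every triangle not in $A_i$ lies in at most
two tetrahedra, and is unlabelled if it lies in exactly two. Then it is in $\ER$
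to determine whether $f$ extends to a label-preserving PL homeomorphism
$X_1 \to X_2$.
\end{theorem}

Theorem~\ref{th:complex} is the case with no labels and $A_i = \emptyset$. A
compact 3-orbifold is determined by its underlying complex, labelled by its local
groups, so orbifolds are included as well. For a graph in a 3-manifold, we label
the vertices and edges of the graph.

Call a point of $X \setminus A$ \emph{regular} if it has a neighborhood which is
an unlabelled copy of $\R^3$, or which is a half-space with unlabelled interior
and with a constant label on its boundary. The remaining points of $X$ form a
subcomplex $Z$ of dimension at most 2, which can be found by inspecting links.
Every label-preserving extension of $f$ takes $Z_1$ to $Z_2$.

\begin{lemma}\label{l:singular}
If $f$ has a label-preserving extension, then it has one that carries the
simplices of a bounded subdivision of $Z_1$ onto those of a bounded subdivision
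of $Z_2$. The subcomplexes $A_i$ need not be subdivided.
\end{lemma}

\begin{proof}
Let $h$ be an extension. Let $U_i$ be the set of points of $X_i \setminus A_i$
that have a neighborhood in $X_i$ which is a plane with a constant label.
Deleting $U_i$ and the open triangles of $A_i$ from $Z_i$ leaves a graph $Y_i$,
and $h(Y_1) = Y_2$. Subdivide each $Y_i$ at the images of the vertices of the
other one. This adds no vertices to $A_i$.

Glue the triangles that meet $U_i$ along those edges whose interiors lie in
$U_i$. We get a compact surface, in which the preimage of $Y_i$ consists of the
boundary and some vertices. Apply Lemma~\ref{l:flips} to each component, with
the trivial group. Since $U_2$ is open in $X_2$, the corrections extend by the
identity to $X_2$. The resulting subdivisions may have extra vertices on the
edges of $Y_i$. We match these across adjacent surfaces by further subdivision.
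On the edges of $A_i$ they can be omitted, since the flips in
Lemma~\ref{l:flips} can be realized without subdividing the boundary edges.
\end{proof}

We subdivide $X$ to match a given subdivision of $Z$. For each simplex $\sigma$
of $Z$, in order of dimension, let the \emph{handle} $H_\sigma$ be a regular
neighborhood of what remains of $\sigma$ in what remains of $X$. Explicitly,
$H_\sigma$ consists of the remaining points whose barycentric coordinates at the
vertices of $\sigma$ have sum at least $1 - 10^{-1-\dim\sigma}$. The closure $M$
of the complement of all handles is a compact 3-manifold. Its boundary is tiled
by the subsurfaces $M_\sigma = M \cap H_\sigma$ and by labelled parts of the
boundary of $X \setminus Z$. We call all of these \emph{regions}.

\begin{lemma}\label{l:exterior}
Let $\phi:Z_1 \to Z_2$ be a label-preserving simplicial isomorphism. The
following are equivalent:
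\begin{enumerate}
\item $\phi$ extends to a label-preserving homeomorphism $X_1 \to X_2$.
\item Some label-preserving homeomorphism $X_1 \to X_2$ takes each simplex
$\sigma$ of $Z_1$ onto $\phi(\sigma)$.
\item Some label-preserving homeomorphism $M_1 \to M_2$ takes each $M_\sigma$
onto $M_{\phi(\sigma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition 1 implies condition 2. Given condition 2, we use the fact that derived
neighborhoods in two triangulations are ambient isotopic, by an isotopy that
preserves their common subcomplexes \cite[Ch.~3]{RS}. Applying this to the
vertices, edges and triangles in turn, we can make the homeomorphism take each
$H_\sigma$ to $H_{\phi(\sigma)}$. This gives condition 3.

Assume condition 3. The non-empty intersections of handles are the sets
$H_\beta = H_{\sigma_0} \cap \dots \cap H_{\sigma_k}$, where $\beta$ is a flag
$\sigma_0 < \dots < \sigma_k$ in $Z$. Each $H_\beta$ is the product of a cell in
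$\sigma_k$ with the cone on the link of $\sigma_k$. It is therefore a cone, with
its apex at the center of that cell, over the union of $M \cap H_\beta$ and the
sets $H_{\beta'}$ for flags $\beta'$ that properly contain $\beta$. The given
homeomorphism matches the sets $M \cap H_\beta$. We extend it by coning,
beginning with the longest flags. Labels are constant along open cone lines, so
they are preserved. The map $\phi$ also respects these cone structures, so by
induction the extension agrees with $\phi$ on $Z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relative}]
Using (B3), list the subdivisions allowed by Lemma~\ref{l:singular}, and all
label-preserving simplicial isomorphisms $\phi$ between them that extend $f$. By
Lemma~\ref{l:exterior}, it remains to test condition 3 for each $\phi$.

Let $R_i \subseteq \del M_i$ be a regular neighborhood of the graph formed by
the boundaries of the regions. A homeomorphism as in condition 3 can be
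isotoped, preserving the regions, so that it restricts to a bounded
homeomorphism $R_1 \to R_2$. To see this, divide $R_i$ into disks around the
vertices and bands along the edges, and apply the Alexander trick on each side
of the graph. We list the bounded homeomorphisms $R_1 \to R_2$ that respect the
regions, and we label each face by the region that contains it. Condition 3
holds if and only if one of these instances has a solution, which
Theorem~\ref{th:pattern} decides.
\end{proof}

\section{Open problems}
\label{s:open}

Our certificates are homotopy equivalences, and Proposition~\ref{p:rigid}
replaces them by homeomorphisms without any bound. So we have not proved the
following extension of \cite[Conj.~9.3]{K}, which would imply
Theorem~\ref{th:complex}.

\begin{conjecture}
Any two homeomorphic complexes as in Theorem~\ref{th:complex} have isomorphic
subdivisions of elementary recursive size.
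\end{conjecture}

We only needed Theorem~\ref{th:actions} for actions that contain an
orientation-reversing element. Nil and $\SLt$ manifolds would require a version
of Proposition~\ref{p:compare} with a non-zero Euler number. For reducible
manifolds, we would also have to track the homomorphism $\Gamma \to G$ through
handle slides.

\begin{conjecture}
The equivariant homeomorphism problem for finite group actions on arbitrary
compact 3-manifolds is in $\ER$.
\end{conjecture}

Finally, our reduction to the closed, oriented case costs several exponentials.
It would be interesting to know whether there is a polynomial-time reduction.

\end{document}
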